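\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage[english]{babel}

\begin{document}
\title{The Mass Spectrum of a Gravitating Shell with a Black Hole Inside}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the finite-difference wave equation of a charged dust shell that surrounds an arbitrary Reissner-Nordstr\"om black hole. The Hamiltonian is self-adjoint in a momentum-weighted scalar product. Its bound-state masses are real and discrete, they obey a closed-form condition containing one boundary phase, and the wave functions are hypergeometric. For an empty shell with H\'aj\'{\i}\v{c}ek's boundary conditions, we locate every level of positive mass to within half a level spacing, for all bare masses, and prove that it differs from the known Meixner value. A sharp inequality excludes extreme states of shells that emerge from the horizon.
\end{abstract}

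\maketitle

Models with one degree of freedom are among the few settings in which the mass spectrum of a self-gravitating system can be calculated. The most familiar is the thin spherical dust shell \cite{Israel}. When it is quantized in its proper time, with the total mass as the Hamiltonian, it obeys a wave equation in finite differences \cite{BKKT}.

For an empty shell, H\'aj\'{\i}\v{c}ek \cite{Hajicek} defined this Hamiltonian on the half-axis, derived its boundary conditions, and proved self-adjointness for bare masses up to about the Planck mass. Berezin \cite{Berezin} obtained a hydrogen-like spectrum from the analytic properties of the solutions, with every level infinitely degenerate. Dokuchaev and Chernov \cite{DC} recovered this spectrum using Meixner polynomials and argued that it contains no extreme state. With a Schwarzschild black hole inside the shell, they arrived at a complex quantization condition, and after symmetrizing the Hamiltonian they found no discrete spectrum. They left a charged inner black hole unsolved.

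Spectra with a nonzero inner mass are known for other wave equations. The squared, second-order equation of \cite{HKK} was solved with a general interior in \cite{Zlosh}, under a restriction that limits a neutral shell to the Planck mass. A different difference equation was treated by approximate and asymptotic methods in \cite{BBN}.

We obtain three results for the proper-time equation, none of which restricts the bare mass. The first is the two-sided bound (\ref{window}) on the levels of the empty shell. It shows that the Meixner formula does not give the spectrum belonging to the boundary conditions of \cite{Hajicek,DC}. The second, and the main one, is the exact real spectrum (\ref{quant}), (\ref{regular}), (\ref{singular}), with its wave functions, for any inner black hole. The third is the inequality (\ref{gap}), which identifies the states that cannot be extreme.

We use Planck units. Let $M$ be the bare mass of the shell, $\rho(\tau)$ its radius, and $m_{\rm in,out}$, $Q_{\rm in,out}$ the masses and charges on its two sides. We assume $m_{\rm in}\ge|Q_{\rm in}|$ and put
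\begin{gather}
x=M\rho,\qquad E=\frac{m_{\rm out}-m_{\rm in}}{M},\qquad
\alpha=M^2+Q_{\rm in}^2-Q_{\rm out}^2,\nonumber\\
x_\pm=M\Big(m_{\rm in}\pm\sqrt{m_{\rm in}^2-Q_{\rm in}^2}\Big),\qquad
a=x_++x_-,\qquad d=x_+-x_- .
\end{gather}
The inner metric function is $f=(1-x_+/x)(1-x_-/x)$, and the junction condition reads \cite{DC}
\begin{equation}
\sigma_{\rm in}\sqrt{\dot\rho^2+f}=E+\frac{\alpha}{2x},\qquad
\sigma_{\rm out}={\rm sign}\Big(Ex+\frac{\alpha}{2}-M^2\Big).
\label{junction}
\end{equation}
We assume $a+\alpha>0$, so that the force at large radii is attractive. For $|E|<1$ we write
\begin{equation}
E=\cos\lambda,\quad 0<\lambda<\pi,\qquad \nu=\frac{\alpha+aE}{2\sin\lambda}.
\end{equation}

The Hamiltonian with value $E$ is $h=\frac12(e^p+fe^{-p})-\alpha/2x$. We take $p=-i\partial_x$ and place $e^{-p}$ between the two factors of $f$. The wave equation is then
\begin{equation}
\phi(x-i)+\frac{(x-x_+)(x+i-x_-)}{x(x+i)}\,\phi(x+i)-\frac{\alpha}{x}\,\phi(x)=2E\phi(x).
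\label{wave}
\end{equation}
For $Q_{\rm in}=0$ this is exactly the unsymmetrized equation of \cite{DC}. For $Q_{\rm in}\ne0$ it differs from that equation only in operator ordering.

Let us begin with the empty shell, $a=0$, $\alpha>0$. The spectrum given in \cite{Berezin,DC} is $\nu=n$, that is,
\begin{equation}
E_n^{\rm M}=\sqrt{1-\alpha^2/4n^2},\qquad n>\alpha/2 .
\label{meixner}
\end{equation}
Following \cite{Hajicek}, let $h_D=\cosh p-\alpha/2x$ act in $L^2(0,\infty)$, with $\cosh p$ defined by the sine transform. Functions in its domain extend to odd analytic functions, so they satisfy the conditions $\phi^{(2l)}(0)=0$ adopted in \cite{DC}. Hardy's inequality gives $\|\phi/x\|\le2\|p\phi\|$, and $|p|\le\delta\cosh p+c_\delta$ for every $\delta>0$. By the Kato-Rellich theorem \cite{RS}, $h_D$ is therefore self-adjoint and bounded below for all $\alpha$.

We shall prove that the spectrum of $h_D$ below $1$ is a sequence of eigenvalues $E_1\le E_2\le\dots\to1$, and that every $E_n>-1$ satisfies
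\begin{equation}
n-\frac12\le\Phi_0(E_n)\le n,\qquad
\Phi_0(E)=\frac{\alpha(\pi-\lambda)}{2\pi\sin\lambda}.
\label{window}
\end{equation}

Put $w(p)=(2\cosh p-2E)^{-1}$ and $L=\int_{-\infty}^\infty w\,dp=(\pi-\lambda)/\sin\lambda$, so that $\Phi_0=\alpha L/2\pi$. Introduce the kernels
\begin{equation}
S(x,y)=\frac2\pi\int_0^\infty\! w\sin px\,\sin py\,dp,\qquad
C(x,y)=\frac2\pi\int_0^\infty\! w\cos px\,\cos py\,dp .
\end{equation}
They equal $G(x-y)\mp G(x+y)$, where $G$ is even and smooth and decays exponentially together with its derivatives. Hence, for some $c,\delta>0$,
\begin{equation}
|C|\le c\,e^{-\delta|x-y|},\qquad |S|\le c\min(1,x)\min(1,y)\,e^{-\delta|x-y|}.
\label{decay}
\end{equation}
The positive operator with kernel $S(x,y)/\sqrt{xy}$ is thus compact. Its eigenvalues $\beta_1(E)\ge\beta_2(E)\ge\dots$ are continuous and strictly increasing in $E<1$, and they vanish as $E\to-\infty$. By the Birman-Schwinger principle \cite{RS}, the spectrum of $h_D$ below $1$ is discrete, and $E_n$ is the root of $\alpha\beta_n(E)=1$. Since $L\to\infty$ as $E\to1$, our assertions will follow from
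\begin{equation}
\frac{L}{2\pi n}\le\beta_n(E)\le\frac{L}{2\pi(n-1/2)},\qquad |E|<1 .
\label{beta}
\end{equation}

The proof of (\ref{beta}) uses total positivity. A matrix or a kernel is totally nonnegative (TN) if all its minors are nonnegative. We need three classical facts \cite{GK,Pinkus}. Products and compositions of TN matrices and kernels are TN. A square TN matrix has nonnegative eigenvalues and is a limit of matrices with all minors positive. Finally, if all minors of $A$ are positive, its eigenvalues are positive and simple, and they strictly interlace those of the matrix $A'$ obtained by deleting the first row and column.

Let $e_n$ denote the $n$th largest eigenvalue, with the list completed by zeros. Recall that $e_n(XY)=e_n(YX)$. For TN kernels on $[0,\infty)^2$, we write $K\preceq K'$ if
\begin{equation}
e_n\big([K(x_i,y_j)]\,B\big)\le e_n\big([K'(x_i,y_j)]\,B\big)
\end{equation}
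for all $n$, all finite increasing sequences $x_i$, $y_j$, and all TN matrices $B$ that make the products square. This relation is transitive and survives pointwise limits. It also survives composition with a TN kernel on either side: one replaces the integral by Riemann sums and absorbs the new factor into $B$. This is legitimate for the kernels below, which are piecewise continuous and decay exponentially away from the diagonal. When $K(0,0)>0$, we define
\begin{equation}
K^\circ(x,y)=K(x,y)-\frac{K(x,0)K(0,y)}{K(0,0)} .
\end{equation}
This kernel vanishes if $x=0$ or $y=0$. Its other minors are bordered minors of $K$ divided by $K(0,0)$, so it is TN. We now establish four properties.

(i) If $A$ is TN, then $e_n(A_t)$ is nondecreasing in $t\ge0$, where $A_t={\rm diag}(t,1,\dots,1)A$. By continuity and rescaling, it suffices to compare $0<t<1$ with $t=1$ when all minors of $A$ are positive. We have
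\[
\det(\zeta-A_t)=t\det(\zeta-A)+(1-t)\,\zeta\det(\zeta-A').
\]
By interlacing, this polynomial has the sign $(-1)^n$ at $\zeta=e_n(A')$ and the sign $(-1)^{n-1}$ at $\zeta=e_n(A)$. Its $n$th root therefore lies between these two points.

(ii) Let $X$, $Y$ be TN kernels, and let
\[
K_t(x,y)=\int_0^\infty X(x,s)Y(s,y)\,ds+tX(x,0)Y(0,y).
\]
Then $K_t\preceq K_{t'}$ for $0\le t\le t'$. Indeed, once the integral is replaced by a sum over positive nodes, a cyclic permutation of the factors reduces the statement to (i).

(iii) If $K\preceq K'$, then $K^\circ\preceq K'^\circ$. We may assume that all $x_i,y_j>0$. Adjoin the point $0$ to both sequences, call the enlarged matrix $\hat K$, and replace $B$ by the TN block matrix $B_\Lambda={\rm diag}(\Lambda,B)$. As $\Lambda\to\infty$,
\[
\Lambda^{-1}\det(\zeta-\hat KB_\Lambda)\to-K(0,0)\det\big(\zeta-[K^\circ(x_i,y_j)]B\big).
\]
Thus $e_{n+1}(\hat KB_\Lambda)\to e_n([K^\circ(x_i,y_j)]B)$, and the same holds for $K'$.

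(iv) If $X(0,0)$, $Y(0,0)$ and $(XY)(0,0)$ are positive, then $(XY)^\circ\preceq X^\circ Y^\circ$. By (ii) and (iii), $(XY)^\circ\preceq K_t^\circ$, so it suffices to show that $K_t^\circ\to X^\circ Y^\circ$ as $t\to\infty$. Subtract from each row $x>0$ of $K_t$ the row $0$ multiplied by $X(x,0)/X(0,0)$. Then subtract from each column $y>0$ the column $0$ multiplied by $Y(0,y)/Y(0,0)$. These operations leave $K_t^\circ$ unchanged. Afterwards, the entries with $x,y>0$ are those of $X^\circ Y^\circ$, and $t$ occurs only in the entry $(0,0)$, which tends to infinity. This gives the required limit.

These properties apply to the shell because all poles of $w$ are imaginary:
\begin{equation}
w(p)=\frac{1}{2-2\cos\lambda}\prod_{j=1}^\infty\frac{\mu_j^2}{p^2+\mu_j^2},\qquad
\mu_j=\lambda,\ 2\pi-\lambda,\ 2\pi+\lambda,\ 4\pi-\lambda,\dots
\label{product}
\end{equation}
In other words, $G$ is a P\'olya frequency function in the sense of Schoenberg \cite{Schoenberg}. The sine and cosine kernels of $(p^2+\mu_j^2)^{-1}$ are
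\[
S_j(x,y)=\int_0^\infty U_j(x,s)U_j(y,s)\,ds,\qquad
C_j(x,y)=S_j(x,y)+\frac{U_j(x,0)U_j(y,0)}{\mu_j}.
\]
Here $U_j(x,s)$ equals $e^{-\mu_j(x-s)}$ for $s\le x$ and zero otherwise, and it is TN. Property (ii) gives $S_j\preceq C_j$, and direct substitution gives $C_j^\circ=S_j$. Replacing one factor at a time, and using (iv) inductively, we obtain
\[
(C_1\cdots C_m)^\circ\preceq S_1\cdots S_m\preceq C_1\cdots C_m .
\]
The partial products in (\ref{product}) are dominated by the first one, which is integrable. We may therefore restore the constant factors and let $m\to\infty$, with the result
\begin{equation}
C^\circ\preceq S\preceq C .
\label{order}
\end{equation}

To pass to operators, put $g_1=(1+x)^{-1/2}$ and $g_2=(1+x)^{1/2}/x$, so that $g_1g_2=1/x$. By (\ref{decay}), the operators $g_2Sg_2$ and $g_1Kg_1$, with $K=C^\circ,S,C$, are Hilbert-Schmidt. Sample their kernels on a common grid in $[\delta,1/\delta]$, refine the grid, and let $\delta\to0$. The resulting step kernels converge in the Hilbert-Schmidt norm, so the eigenvalues of their products converge. At each stage (\ref{order}) applies, with $B$ equal to the sampled kernel $S$ multiplied on both sides by positive diagonal matrices. For $K=S$, the product is similar to the square of the sampled Birman-Schwinger operator. Hence
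\begin{equation}
e_n(g_1C^\circ g_1\,g_2Sg_2)\le\beta_n^2\le e_n(g_1Cg_1\,g_2Sg_2).
\label{sandwich}
\end{equation}

The outer members can be calculated exactly. The device of pairing a problem with its conjugate is analogous to that of Hersch, Payne and Schiffer \cite{HPS}. Let $P_c$ and $P_s$ be the operators in $L^2(0,\infty)$ with kernels $\sqrt{2w(p)/\pi}\,\cos(px)g_1(x)$ and $\sqrt{2w(p)/\pi}\,\sin(px)g_2(x)$. Then
\[
g_1Cg_1=P_c^*P_c,\qquad g_1C^\circ g_1=P_c^*\Pi P_c,\qquad g_2Sg_2=P_s^*P_s,
\]
where $\Pi$ projects onto the orthogonal complement of $\sqrt w$. The outer members of (\ref{sandwich}) are therefore the squared singular values of $\Pi J$ and $J$, where $J=P_cP_s^*$. The kernel of $J$ is a boundedly convergent Dirichlet integral,
\[
\sqrt{w(p)w(p')}\;\frac2\pi\int_0^\infty\frac{\cos px\,\sin p'x}{x}\,dx=\sqrt{w(p)w(p')}\;\theta(p'-p),
\]
where $\theta$ is the step function. In the variable $\xi=\int_0^pw$, the operator $J$ is integration from $\xi$ to $L/2$ in $L^2(0,L/2)$, and $\Pi$ subtracts the mean value. Their singular values are the inverse nonzero frequencies of a string of length $L/2$. For $J$ one end is fixed and the other is free, which gives $L/[2\pi(n-1/2)]$. For $\Pi J$ both ends are free, which gives $L/2\pi n$. This proves (\ref{beta}) and (\ref{window}).

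The intervals in (\ref{window}) are disjoint, so all these levels are nondegenerate. To compare them with (\ref{meixner}), keep only the first factor in (\ref{product}), which increases $w$. The ordinary hydrogen atom then gives
\begin{equation}
\beta_n(E)\le\frac{\lambda}{4n(1-\cos\lambda)}<\frac{1}{2n\sin\lambda}.
\label{hydrogen}
\end{equation}
Thus $\alpha\beta_n(E_n^{\rm M})<1$, and
\begin{equation}
E_n>E_n^{\rm M}\qquad\mbox{for all } n>\alpha/2>0 .
\end{equation}
In particular, for $\alpha<2$ the Meixner ground level lies below the whole spectrum of $h_D$. The discrepancy grows with the mass: since $\Phi_0=\nu-\nu\lambda/\pi$ and $\nu\lambda\ge\alpha/2$, Eq.~(\ref{window}) gives $\nu(E_n)-n\ge\alpha/2\pi-1/2$. Equation (\ref{hydrogen}) also gives $\Phi_0(E_n)>n(1-\lambda_n/\pi)$, where $E_n=\cos\lambda_n$. The upper bound in (\ref{window}) is therefore attained in the limit $\alpha\to0$.

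We now turn to the general case, with a black hole inside the shell. The substitution
\begin{equation}
\phi(x)=\frac{\Gamma(ix-ix_-)}{\Gamma(ix)}\,\chi(x)
\end{equation}
makes the coefficients of (\ref{wave}) linear:
\begin{equation}
(x-x_-)\chi(x-i)+(x-x_+)\chi(x+i)-\alpha\chi(x)=2Ex\chi(x).
\label{linear}
\end{equation}
The Hamiltonian acting on $\chi$ is thus
\begin{equation}
h=\cosh p-\frac{1}{2x}N(p),\qquad N(p)=\alpha+x_-e^p+x_+e^{-p}.
\label{hN}
\end{equation}
It is not symmetric with respect to $dx$, but the product $Nh$ is formally symmetric. We therefore leave the equation as it is and use the scalar product with weight $N(p)\,dp$, as is done for quasi-Hermitian operators \cite{SGH}. The symmetrization used in \cite{DC} replaces $e^{-p}$ by $e^p$ in half of the mass term, and so changes the classical limit.

Real values of $p$ cover only part of a classical orbit, since a falling shell reaches $p=-\infty$ at $x=x_+$ in a finite proper time. We therefore allow $z=e^p$ to have either sign and put $z=\tan(\vartheta/2)$, so that $dp=d\vartheta/\sin\vartheta$. The classical Hamiltonian and its orbits become
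\begin{equation}
h=\frac{1-W/x}{\sin\vartheta},\qquad x=\frac{W}{1-E\sin\vartheta},\qquad
W(\vartheta)=\frac{a+d\cos\vartheta+\alpha\sin\vartheta}{2}.
\label{orbit}
\end{equation}
Hamilton's equations give $\dot\vartheta=-MW/x^2$. The motion is regular at the horizon crossings $\vartheta=0$ and $\vartheta=\pi$.

For $|E|<1$, the radius is positive precisely where $W>0$. This set, $I=(\vartheta_1,\vartheta_2)$, does not depend on $E$. Its form is decided by
\begin{equation}
\kappa^2=\alpha^2+d^2-a^2=\alpha^2-4M^2Q_{\rm in}^2 .
\end{equation}
If $\kappa^2<0$, then $I$ is the whole circle, which we cut at any point, and the shell rebounds without meeting the singularity. If $\kappa^2\ge0$, then $I$ is an arc whose ends correspond to $x=0$. The weight $N\,dp=2W\,d\vartheta/\sin^2\vartheta$ is positive on $I$ in both cases.

In the momentum representation $x=i\sin\vartheta\,\partial_\vartheta$. We write the wave function as
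\begin{equation}
\hat\chi=\gamma\sin\vartheta\;\psi,\qquad
\gamma=|\sin(\vartheta/2)|^{-ix_+}\,|\cos(\vartheta/2)|^{ix_-},
\label{gauge}
\end{equation}
so that the Hilbert space of the functions $\psi$ is ${\cal H}=L^2(I,W d\vartheta)$. Denote $x^{-1}N\hat\chi/2$ by $\gamma v$, that is, $i\sin\vartheta\,(\gamma v)'=\gamma W\psi$. Since $i\gamma'/\gamma=W/\sin\vartheta-\alpha/2$, the relation $h\psi=F$ takes the form
\begin{equation}
\psi=v+F\sin\vartheta,\qquad iv'-\frac\alpha2v=WF .
\label{system}
\end{equation}
No coefficient here is singular. We define $h_\varepsilon$ by (\ref{system}), where $F\in{\cal H}$ and $v$ is absolutely continuous on $[\vartheta_1,\vartheta_2]$, with
\begin{equation}
v(\vartheta_2)=e^{-2\pi i\varepsilon}v(\vartheta_1),\qquad 0\le\varepsilon<1 .
\label{bc}
\end{equation}
Continuity of $v$ means that the probability flux $|v|^2$ crosses the horizons without reflection. For $\kappa^2<0$, the parameter $\varepsilon$ is the Bloch phase gained in one period of the motion. Otherwise it is the phase of reflection from the singularity.

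Let us prove that $h_\varepsilon$ is self-adjoint. First, $\psi$ determines $F$. If $\psi=0$, then $(\gamma v)'=0$ wherever $\sin\vartheta\ne0$, so $|v|$ is constant on $I$. The function $F=-v/\sin\vartheta$ then lies in ${\cal H}$ only if $v=0$, because $\int_IW\,d\vartheta/\sin^2\vartheta=\infty$. This integral diverges at $\vartheta=0$: for $a>0$ we have $W(0)=x_+>0$, and for $a=0$ we have $I=(0,\pi)$ and $W=\frac12\alpha\sin\vartheta$.

Second, $h_\varepsilon$ is symmetric, since (\ref{system}) and (\ref{bc}) give
\[
\langle\psi_1,F_2\rangle-\langle F_1,\psi_2\rangle
=\int_IW(\bar v_1F_2-\bar F_1v_2)\,d\vartheta
=i\bar v_1v_2\Big|_{\vartheta_1}^{\vartheta_2}=0 .
\]

Third, let $E$ be nonreal or lie in $(-1,1)$, so that $1-E\sin\vartheta$ is bounded away from zero. For $q\in{\cal H}$, the equation $(h_\varepsilon-E)\psi=q$ is equivalent to (\ref{bc}) together with
\begin{equation}
\psi=\frac{v+q\sin\vartheta}{1-E\sin\vartheta},\qquad
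iv'=\Big(\frac\alpha2+\frac{EW}{1-E\sin\vartheta}\Big)v+\frac{Wq}{1-E\sin\vartheta}.
\label{resolvent}
\end{equation}
This is a first-order equation with integrable coefficients. Across $I$, its homogeneous solution is multiplied by $e^{-2\pi i\Phi(E)}$, where
\begin{equation}
\Phi(E)=\frac1{2\pi}\int_I\Big(\frac\alpha2+\frac{EW}{1-E\sin\vartheta}\Big)d\vartheta
=\frac1{4\pi}\int_I\frac{\alpha+aE+dE\cos\vartheta}{1-E\sin\vartheta}\,d\vartheta .
\label{Phi}
\end{equation}
Hence (\ref{resolvent}) is uniquely solvable for all $q$ unless $\Phi(E)-\varepsilon$ is an integer. For nonreal $E$ this exception cannot occur, because
\[
{\rm Im}\,\Phi=\frac{{\rm Im}\,E}{2\pi}\int_I\frac{W\,d\vartheta}{|1-E\sin\vartheta|^2}\ne0 .
\]
Thus $h_\varepsilon\pm i$ map onto ${\cal H}$. A vector orthogonal to the domain can be written as $(h_\varepsilon+i)\psi$, and its scalar product with $\psi$ has imaginary part $\pm\|\psi\|^2$, so it vanishes. The domain is therefore dense, and $h_\varepsilon$ is self-adjoint.

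According to (\ref{resolvent}), the resolvent is multiplication by $\sin\vartheta/(1-E\sin\vartheta)$ plus an integral operator with a bounded kernel, a structure familiar from Liv\v{s}ic's triangular models \cite{Livsic}. The essential spectrum is therefore the closure of the set of values of $1/\sin\vartheta$ on $I$, and it lies in $|E|\ge1$. The whole spectrum in $(-1,1)$ consists of simple eigenvalues, the roots of
\begin{equation}
\Phi(E_n)=n+\varepsilon,\qquad n\in\mathbb Z .
\label{quant}
\end{equation}
Moreover,
\begin{equation}
2\pi\Phi'(E)=\int_I\frac{W\,d\vartheta}{(1-E\sin\vartheta)^2}>0
\end{equation}
is $M$ times the proper duration of the classical orbit. The exact condition (\ref{quant}) thus agrees with the correspondence principle, and it has at most one root for each $n$. Since $W(\pi/2)=(a+\alpha)/2>0$, we have $\Phi\to\infty$ as $E\to1$. There are therefore infinitely many levels $m_{\rm out}=m_{\rm in}+ME_n$, accumulating at $m_{\rm in}+M$.

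To evaluate $\Phi$, introduce a continuous angle $\eta$ by $z=E+\sin\lambda\tan(\eta/2)$. Then $d\eta=\sin\lambda\,d\vartheta/(1-E\sin\vartheta)$, and the orbit (\ref{orbit}) becomes $x=\bar x+R\cos(\eta-\eta_0)$, where
\begin{equation}
\bar x=\frac{a+\alpha E}{2\sin^2\lambda},\qquad
R^2=\bar x^2+\frac{\kappa^2}{4\sin^2\lambda}=\frac{\nu^2+d^2/4}{\sin^2\lambda}.
\label{cycloid}
\end{equation}
Integration of (\ref{Phi}) gives
\begin{equation}
2\pi\Phi=\Big[\nu\eta-\frac d2\ln(1-E\sin\vartheta)\Big]_{\vartheta_1}^{\vartheta_2}.
\end{equation}

For $\kappa^2\le0$, the angle $\eta$ increases by $2\pi$ and the logarithm returns to its initial value, so $\Phi=\nu$. Solving $\nu=n+\varepsilon$, we find
\begin{equation}
E_n=\frac{2(n+\varepsilon)\sqrt{4(n+\varepsilon)^2+a^2-\alpha^2}-a\alpha}{4(n+\varepsilon)^2+a^2}.
\label{regular}
\end{equation}
If $\kappa^2<0$, then $|\alpha|<a$, and every integer $n$ gives a level. The expression (\ref{regular}) reduces formally to (\ref{meixner}) at $a=\varepsilon=0$, although the empty shell lies outside its range of validity.

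For $\kappa^2>0$, we take $\kappa>0$. The condition $x>0$ selects an interval of $\eta$ of length $2\arccos(-\bar x/R)$. At its ends, $\sin\vartheta_{1,2}=(-a\alpha\mp d\kappa)/(\alpha^2+d^2)$. Hence
\begin{equation}
\Phi(E)=\nu\Big(\frac12+\frac1\pi\arctan\frac{a+\alpha E}{\kappa\sin\lambda}\Big)
+\frac{d}{4\pi}\ln\frac{\alpha^2+d^2+(a\alpha+d\kappa)E}{\alpha^2+d^2+(a\alpha-d\kappa)E}.
\label{singular}
\end{equation}
For example, a neutral shell around a Schwarzschild black hole has the spectrum
\begin{equation}
\frac{M(M^2+2m_{\rm in}\Delta)}{2\sqrt{M^2-\Delta^2}}
\Big(\frac12+\frac1\pi\arctan\frac{m_{\rm in}+m_{\rm out}}{\sqrt{M^2-\Delta^2}}\Big)
+\frac{m_{\rm in}M}{2\pi}\ln\frac{M^2+4m_{\rm in}m_{\rm out}}{M^2+4m_{\rm in}^2}=n+\varepsilon,
\end{equation}
where $\Delta=m_{\rm out}-m_{\rm in}$. For the empty shell, (\ref{singular}) gives $\Phi=\Phi_0$. Equation (\ref{window}) then says that each level of $h_D$ above $-1$ lies between neighboring exact levels of $h_{1/2}$ and $h_0$.

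The normalized eigenfunctions follow from (\ref{resolvent}) with $q=0$:
\begin{equation}
\psi_n=\frac{(1-E_n\sin\vartheta)^{-1+id/2}\,e^{-i\nu\eta}}{\sqrt{2\pi\Phi'(E_n)}},
\end{equation}
where $\nu$ and $\eta$ are evaluated at $E_n$. By self-adjointness, they form an orthonormal basis of the spectral subspace $|E|<1$. For $\alpha\ge0$, the arc $I$ contains the whole half-line $z>0$. On it, (\ref{gauge}) gives
\[
\hat\chi\propto z^{1-ix_+}(1-ze^{i\lambda})^{\nu-1+id/2}(1-ze^{-i\lambda})^{-\nu-1+id/2}.
\]
The Fourier transform $\int_0^\infty z^{ix-1}\hat\chi\,dz$ is an Euler integral, and we obtain the following solution of (\ref{linear}):
\begin{equation}
\chi(x)\propto e^{(\pi-\lambda)x}\,\Gamma(1+ix-ix_+)\,\Gamma(1-ix+ix_-)\;
{}_2F_1\Big(1-\nu-\frac{id}2,\,1+ix-ix_+;\,2-id;\,1-e^{2i\lambda}\Big).
\label{hyper}
\end{equation}
The principal branch is meant for $\lambda>\pi/2$, and its continuation in $\lambda$ otherwise. At $a=0$, Eq.~(\ref{hyper}) is Berezin's solution \cite{Berezin} multiplied by the periodic factor $(1-e^{-2\pi x})^{-1}$. For integer $\nu\ge1$ it then reduces to the Meixner solutions of \cite{DC}. For a Schwarzschild interior, the complex condition of \cite{DC} reads $\nu-im_{\rm in}M=n$ in our notation. It results from demanding a polynomial solution, a requirement that self-adjointness does not impose.

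Let us finally consider extreme states, $m_{\rm out}=|Q_{\rm out}|$. They cannot be excluded unconditionally. For an empty shell, each of the spectra above depends on $M$ and $Q_{\rm out}$ only through $\alpha$. Given any level $0<E_n<1$, the choice $M^2=\alpha/(1-E_n^2)$, $Q_{\rm out}=ME_n$ leaves $\alpha$ unchanged and makes that level extreme. This applies to (\ref{meixner}) as well.

The statement does hold for shells that emerge into the outer region $R_+$. Suppose that $0\le E<1$ and that $\sigma_{\rm out}\ge0$ at the classical turning point $x=\bar x+R$. Put $k=R\sin\lambda=\sqrt{\nu^2+d^2/4}$ and $u=M^2\sin\lambda$. Since $E\bar x+\alpha/2=\nu/\sin\lambda$, Eq.~(\ref{junction}) turns the assumption into $\nu+Ek\ge u$. Together with $k\ge\nu$, this gives
\[
k-\nu+u\ge u,\qquad k+\nu-u\ge(1-E)k,\qquad (1+E)k\ge u .
\]
On the other hand, the definitions of $E$, $\alpha$ and $\nu$ give
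\[
M^2(m_{\rm out}^2-Q_{\rm out}^2)=\frac{d^2}{4}+2\nu u-u^2=(k-\nu+u)(k+\nu-u).
\]
The right-hand side is at least $u^2(1-E)/(1+E)=M^4(1-E)^2$. Therefore
\begin{equation}
m_{\rm out}^2-Q_{\rm out}^2\ge(m_{\rm in}+M-m_{\rm out})^2>0 .
\label{gap}
\end{equation}
Every such level is separated from extremality by its binding energy, whatever the inner black hole and the phase $\varepsilon$. Equality holds when $d=0$ and the turning point lies on the horizon of the outer metric. The inequality is kinematic, and for the empty shell it reduces to the condition for the black hole branch given in \cite{Berezin}.

We have thus found a real discrete spectrum, and the corresponding wave functions, for a shell with an arbitrary black hole inside. At fixed inner mass and charge, one integer labels the levels. The second quantum number conjectured in \cite{DC} does not arise here, because $m_{\rm in}$ enters as a parameter. Two limitations should be noted. The phase $\varepsilon$ is not fixed by the model, as also happens for the Dirac-type shell Hamiltonian of \cite{HHZ}. In addition, ${\cal H}$ is selected by the positivity of the radius on classical bound orbits, and its wave functions are not confined to $x>0$. For the empty shell, Eq.~(\ref{window}) controls the effect of such confinement at all masses. We have not constructed a confined Hamiltonian for $m_{\rm in}>0$.

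\end{document}
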